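\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Doubly primitive knots]{Doubly primitive knots are determined by their Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two doubly primitive knots with the same Alexander polynomial are equivalent up to mirror image.
The concordance invariant $\Upsilon$ is also a complete invariant of these knots, so no two of them are concordant.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-trivial knot on a genus two Heegaard surface of $S^3$.
Following Berge \cite{B}, we call $K$ \textit{doubly primitive\/} if it is a member of a free basis of the fundamental group of each handlebody.
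The framing given by the surface is called a \textit{surface slope}, and the surgery along it produces a lens space.
The Berge conjecture predicts that all integral lens space surgeries arise in this way.
It is known for knots of tunnel number one \cite{LMP}; see \cite{SS} for recent work on knots of small genus.
Greene \cite{G1} proved that every knot with a lens space surgery shares that surgery, and its Alexander polynomial, with some doubly primitive knot.

Ichihara, Saito and Teragaito \cite{IST} computed the Alexander polynomial $\Delta_K(t)$ of a doubly primitive knot from the parameters of its dual knot.
We show that nothing is lost in this computation.

\begin{theorem}\label{thm:main}
Let $K$ and $K'$ be doubly primitive knots in $S^3$.
If $\Delta_K(t)=\Delta_{K'}(t)$, then $K'$ is isotopic to $K$ or to its mirror image.
\end{theorem}

Such a statement fails for knots with L-space surgeries.
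The torus knot $T(3,4)$ and the $(2,3)$-cable of the trefoil have the same polynomial, and Baker and Kegel \cite{BK} found hyperbolic L-space knots whose polynomials are those of cable knots.

The invariant $\Upsilon_K$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} is weaker than $\Delta_K(t)$ on L-space knots \cite{T}.
Nevertheless, it suffices here.

\begin{theorem}\label{thm:ups}
Two doubly primitive knots with the same invariant $\Upsilon$ are isotopic.
In particular, distinct doubly primitive knots are not smoothly concordant.
\end{theorem}

This confirms, within the class of doubly primitive knots, Baker's conjecture \cite{Ba} that concordant tight fibered knots are equal.
For arbitrary knots we obtain the following.

\begin{theorem}\label{thm:model}
Let $\Delta$ be the Alexander polynomial of a non-trivial knot with a lens space surgery.
Then there is a doubly primitive knot $B$, unique up to mirror image, with $\Delta_B=\Delta$.
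Every integral lens space surgery on a knot with polynomial $\Delta$ is realized, with the same slope, on $B$ or its mirror image.
Hence all knots with lens space surgeries are doubly primitive if and only if they are distinguished, up to mirror image, by their Alexander polynomials.
\end{theorem}

We do not settle the Berge conjecture itself.

When the two surface slopes agree, Theorem \ref{thm:main} follows from Reidemeister torsion, which was applied to lens space surgeries by Kadokami and Yamada \cite{KY}.
The difficulty is that the polynomial does not determine the slope.
McCoy's work \cite{M2} on Greene's changemaker vectors leaves three consecutive candidates, and these could a priori belong to different knots.
We will show that the knot with the larger slope has a lens space surgery at the smaller slope too.
The main step is Proposition \ref{pro:support}.
It places the dual knot over an arc in an alternating diagram of a $2$-bridge link, where McCoy's theorem on unknotting crossings \cite{M1} applies.

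\section{Dual knots}\label{sec:dual}

All knots in $S^3$ are non-trivial, and $K(p)$ denotes the result of $p$-surgery on $K$.
The core $K^*$ of the attached solid torus is the \textit{dual knot}.
Taking mirror images, we always assume that surface slopes are positive.

Let $(V_1,V_2)$ be the genus one Heegaard splitting of $L(p,q)$.
A knot in $L(p,q)$ is \textit{$1$-bridge\/} if it meets each $V_i$ in a boundary-parallel arc.
It is \textit{simple\/} if these arcs lie in two meridian disks whose boundaries meet in $p$ points.
Each non-zero homology class contains exactly one simple knot, written $K(L(p,q);k)$ in \cite{IST}.
We use the following two results.

\begin{theorem}[{\cite{B}; see also \cite{S}}]\label{thm:berge}
Suppose that $K(p)$ is a lens space.
Then $K$ is doubly primitive with surface slope $p$ if and only if $K^*$ is $1$-bridge.
In this case $K^*$ is simple, and $K$ has tunnel number one.
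\end{theorem}

\begin{theorem}[\cite{LMP}]\label{thm:lmp}
If $K$ has tunnel number one and $K(p)$ is a lens space for an integer $p$, then $K$ is doubly primitive with surface slope $p$.
\end{theorem}

Suppose that $K(p)$ is a lens space, and let the cores of $V_1$ and $V_2$ represent $\alpha[K^*]$ and $\beta[K^*]$.
Then $\alpha,\beta$ are units modulo $p$.
Comparing the Reidemeister torsion of a lens space with the surgery formula (see \cite{KY,Tu}), we have
\begin{equation}\label{eq:torsion}
\Delta_K(\zeta)(\zeta^\alpha-1)(\zeta^\beta-1)=\pm\zeta^{r}(\zeta-1)^2
\end{equation}
for a fixed $r$ and all $p$-th roots of unity $\zeta\ne1$.

We also recall Franz's lemma \cite[\S30]{C}.
Let $a_1,\dots,a_l,b_1,\dots,b_l$ be units modulo $p$.
If $\prod|\zeta^{a_i}-1|=\prod|\zeta^{b_i}-1|$ for all such $\zeta$, then the two lists agree modulo $p$, up to order and signs.

\begin{lemma}\label{lem:same}
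Two doubly primitive knots with the same Alexander polynomial and a common surface slope $p>0$ are isotopic.
\end{lemma}

\begin{proof}
By (\ref{eq:torsion}) and Franz's lemma, the polynomial determines $\alpha,\beta$ up to order and signs.
For a suitable order, the dual knot is $K(L(p,q);k)$ with $q\equiv\pm\alpha\beta^{-1}$ and $k\equiv\pm\alpha^{-1}$.
Changing these signs only mirrors or reverses the simple knot.
Thus the two knots have homeomorphic exteriors, and they agree up to mirror image by \cite{GL}.
A knot and its mirror image cannot both have positive lens space surgeries \cite{OS}.
\end{proof}

\begin{lemma}\label{lem:cable}
Let $a,b\ge2$ be coprime, and let $\Delta$ be the Alexander polynomial of the $(2,2ab-1)$-cable of $T(a,b)$.
If $\Delta_K=\Delta$, then $K(4ab-3)$ is not a lens space.
\end{lemma}

\begin{proof}
Put $p=4ab-3$ and $c=2ab-1$, so that $2c=p+1$. We have
\[
\Delta(t)\doteq\frac{(t^{2ab}-1)(t^{2c}-1)(t-1)}{(t^{2a}-1)(t^{2b}-1)(t^c-1)}.
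\]
Assume that (\ref{eq:torsion}) holds.
If $3\mid p$, then we may assume $3\mid a$.
At a primitive cube root of unity, $|\Delta|$ equals $b$, whereas (\ref{eq:torsion}) requires it to be $1$.

Thus $3\nmid p$, and all the exponents above are units modulo $p$.
Since $2c\equiv1$, Franz's lemma shows that $2ab$ is congruent to $\pm2a$, $\pm2b$ or $\pm c$.
This is impossible, because $0<ab\pm a<p$, $0<ab\pm b<p$, $2ab-c=1$ and $2ab+c=p+2$.
\end{proof}

\section{Changemaker vectors}\label{sec:cm}

Let $e_0,\dots,e_n$ be the orthonormal basis of $\Z^{n+1}$.
A vector $\sigma=(\sigma_0,\dots,\sigma_n)$ with $1=\sigma_0\le\dots\le\sigma_n$ is a \textit{changemaker\/} if $\sigma_j\le1+\sum_{i<j}\sigma_i$ for all $j$.
Then each $\sigma_j>1$ is the sum of some of the earlier entries.
The entries greater than one are called \textit{stable}.

Write $\Delta_K(t)=a_0+\sum_{i>0}a_i(t^i+t^{-i})$ with $\Delta_K(1)=1$.
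For $i\ge0$, let $V_i=\sum_{j>0}ja_{i+j}$ and $V_{-i}=V_i+i$.
These numbers determine $\Delta_K$.
If $K$ has genus $g$ and a positive lens space surgery, then $V_i-V_{i+1}\in\{0,1\}$ for all $i$, and $V_i=0$ for $i\ge g$ \cite{OS}.
Moreover, by \cite{BH},
\begin{equation}\label{eq:ups}
-\tfrac12\Upsilon_K(s)=\min_{0\le i\le g}\,(V_i+si/2)\qquad(0\le s\le1).
\end{equation}

Suppose that $K(p)$ is a lens space with $p>0$.
It bounds a negative definite linear plumbing $P$ whose weights are at most $-2$.
Attaching a $2$-handle along $K^*$ and a $4$-handle gives a closed $4$-manifold $Z$.
We reverse the signs of all intersection forms.

\begin{theorem}[\cite{G1,G2}]\label{thm:greene}
There is an isometry $H_2(Z)\cong\Z^{n+1}$ under which the cocore of the $2$-handle, capped off in the $4$-handle, represents a changemaker $\sigma$, and $H_2(P)=\sigma^\perp$.
We have $p=\sigma\cdot\sigma$ and $2g=\sum\sigma_j(\sigma_j-1)$.
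For $0\le i\le p/2$,
\[
8V_i=\min\,(c\cdot c-n-1),
\]
where $c$ runs over the vectors with odd entries and $c\cdot\sigma\equiv p-2i\pmod{2p}$.
\end{theorem}

In particular, $p>2g$, and $\sigma$ has a stable entry.
The relation between $\Delta_K$ and the stable entries in the next lemma is due to McCoy \cite{M2}.
We give a proof which also covers $\Upsilon_K$.

\begin{lemma}\label{lem:stable}
For knots with positive integral lens space surgeries, each of the following determines the other two: $\Delta_K$, $\Upsilon_K$, and the list of stable entries of $\sigma$.
\end{lemma}

\begin{proof}
By (\ref{eq:ups}) and the symmetry $\Upsilon_K(2-s)=\Upsilon_K(s)$, the polynomial determines $\Upsilon_K$.

For $i\in\Z$, let $T(i)$ be the minimum of $(c\cdot c-n-1)/8$ over the vectors with odd entries and $c\cdot\sigma=p-2i$.
If $|c\cdot\sigma|\ge p$, then one of $c\pm2\sigma$ is no longer than $c$.
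Hence $T(i)=V_i$ for $0\le i\le p/2$.
The substitution $c\mapsto2\sigma-c$ gives $T(-i)=T(i)+i$.
It follows that $T(i)\ge V_i$ for every $i$.
It also follows that the right side of (\ref{eq:ups}) equals $\min_{i\in\Z}(T(i)+si/2)$.
This minimum can be taken one coordinate at a time, so
\[
-\tfrac12\Upsilon_K(s)=\sum_j\psi_{\sigma_j}(s),\qquad
\psi_h(s)=\min_{c\ \mathrm{odd}}\Bigl(\frac{c^2-1}{8}+\frac{sh(h-c)}{4}\Bigr).
\]
On $[0,1]$, we have $\psi_1=0$ and $\psi_2(s)=s/2$, while for $h\ge3$ the first break point of $\psi_h$ is $2/h$.
Thus $\psi_2,\psi_3,\dots$ are linearly independent, and $\Upsilon_K$ determines the stable entries.

Finally, adding an entry $1$ to $\sigma$ does not change $g$, and replaces $T(i)$ by
\[
\min_{a\in\Z}\bigl(T(i+a)+a(a+1)/2\bigr).
\]
Since $V_{i+a}+a(a+1)/2\ge V_i$, the new function is again at least $V_i$ everywhere, and equals $V_i$ for $0\le i\le g$.
Hence the stable entries determine $\Delta_K$.
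\end{proof}

\section{The graph of the lattice}\label{sec:graph}

Let $\sigma$ be as in Theorem \ref{thm:greene}, and suppose $\sigma_0=\dots=\sigma_m=1<\sigma_{m+1}$.
Throughout this section we assume $m\ge1$.
We call $0,\dots,m$ the \textit{unit indices}, and the others the \textit{stable indices}.

The spheres of the plumbing give a basis $v_1,\dots,v_n$ of $\Lambda=\sigma^\perp$.
It satisfies $v_i\cdot v_i\ge2$ and $v_i\cdot v_{i+1}=-1$, and the other products vanish.
Put $v_0=-(v_1+\dots+v_n)$.
Let $G$ be the graph on the vertices $v_0,\dots,v_n$ with $-v\cdot v'$ edges between distinct vertices $v$ and $v'$.
It has the cycle $v_0v_1\dots v_nv_0$, so it is $2$-connected.
A vertex $v_i$, $i\ge1$, is adjacent to $v_0$ exactly when $i\in\{1,n\}$ or $v_i\cdot v_i\ge3$.

An integer-valued function $z$ on the vertices gives the vector $\sum z(v)v\in\Lambda$, which we also call $z$.
The vector determines the function up to a constant.
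For an oriented edge, let $dz$ be the difference of the values at its ends.
Then $z\cdot z'=\sum dz\,dz'$, summed over the edges.
The indicator function of a set $R$ of vertices is denoted by $[R]$.
The first part of the next lemma is the basic inequality for graph lattices used in \cite{M1}.

\begin{lemma}\label{lem:cut}
\begin{itemize}
\item[(1)] For any $R$ and $z$, we have $([R]-z)\cdot z\le0$.
If equality holds, then $dz\in\{0,d[R]\}$ on every edge.
\item[(2)] If $A$ is a set of $\sigma_{m+1}$ unit indices, then $\sum_{i\in A}e_i-e_{m+1}=[R]$ for some $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Each edge contributes $(d[R]-dz)dz\le0$.

(2) Call the vector $z$, and normalize it as a function with minimum $0$.
Let $R$ be the set where it is positive. Then $[R]\ne0$ and $(z-[R])\cdot[R]\ge0$.
The coordinates of $z$ are $0$ or $\pm1$, so this inequality forces each coordinate of $[R]$ to be $0$ or that of $z$.
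Since $[R]\cdot\sigma=0$, we have $[R]=z$.
\end{proof}

The vectors of square two in $\Lambda$ are the $e_i-e_j$ with $i\ne j$ and $\sigma_i=\sigma_j$.
In terms of the basis, they are the $\pm(v_i+\dots+v_j)$ in which every term has square two.
Hence the component $A_m$ of this root system given by the unit indices corresponds to a maximal string $u_1,\dots,u_m$ of consecutive basis vectors of square two.
After permuting the unit indices, we may assume $u_i=e_{i-1}-e_i$.

Let $x=u_0$ and $x'=u_{m+1}$ be the neighbors of the two ends of the string in the cycle.
They are distinct, since $m<n$.
Each of them is $v_0$ or has square at least three.
Let $\delta_v(z)=z(v)$.
A vertex outside the string is orthogonal to all $u_i$, except that $x\cdot u_1=x'\cdot u_m=-1$.
Therefore
\begin{equation}\label{eq:gamma}
z\cdot e_i=\gamma(z)+z(u_{i+1})-z(u_i)\qquad(0\le i\le m),
\end{equation}
where $\gamma=\sum\gamma_v\delta_v$ is independent of $i$, is supported outside the string, and satisfies $\sum\gamma_v=0$.

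There are two choices in this notation.
\begin{itemize}
\item[(N1)] We may negate all the vertices and reverse the order of the string and of the unit indices.
This exchanges $x$ with $x'$, and replaces $\gamma$ by $-\gamma$.
\item[(N2)] If $m=1$, we may exchange the names $x$ and $x'$ alone.
This replaces $\gamma$ by $\gamma-\delta_x+\delta_{x'}$.
\end{itemize}

\begin{lemma}\label{lem:ones}
$\sigma_{m+1}\ge m$.
\end{lemma}

\begin{proof}
Otherwise we can choose $A$ in Lemma \ref{lem:cut}(2) to contain $m-1,m$ and to omit $0,1$.
Apply (\ref{eq:gamma}) to the resulting $[R]$.
The sum of the equations for $i=0,1$ gives $|2\gamma([R])|\le1$.
The sum for $i=m-1,m$ gives $|2-2\gamma([R])|\le1$.
No integer satisfies both.
\end{proof}

Say that $\sigma$ is \textit{$\ell$-slack\/} if it remains a changemaker after $\ell$ entries equal to $1$ are deleted.
This implies $m\ge\ell$.

\begin{proposition}\label{pro:support}
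Suppose that $\sigma$ is $1$-slack.
Then, after a suitable choice of notation, $\gamma=\delta_x-\delta_w$ for a vertex $w\ne x$ outside the string.
Thus
\[
z\cdot e_0=z(u_1)-z(w)\qquad\text{for all }z\in\Lambda.
\]
If $\sigma$ is $2$-slack, then $w=x'$.
\end{proposition}

We prepare some test vectors for the proof.
A \textit{representation\/} of a stable index $j$ is a set $A\subset\{0,\dots,j-1\}$ with $\sum_{i\in A}\sigma_i=\sigma_j$.
It gives a vector $z_A=\sum_{i\in A}e_i-e_j$ of $\Lambda$.
Let $\nu(A)$ be the number of unit indices in $A$.
These may be replaced by any other $\nu(A)$ unit indices.

\begin{lemma}\label{lem:rep}
Let $\sigma$ be $\ell$-slack with $\ell\ge1$.
Every stable index has representations $A$ and $A'$ with
\[
2\le\nu(A)\le m+2-\ell,\qquad 1\le\nu(A')\le m+1-\ell.
\]
\end{lemma}

\begin{proof}
We use induction on the index.
By slackness there is a representation with $\nu\le m+1-\ell$.
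If $\nu=0$, replace its least element $i$ by a representation of $i$ of the second kind.
This gives $A'$.

If $\nu(A')\ge2$, put $A=A'$.
Otherwise $A'$ contains a stable index.
Replace the least one by a representation of the second kind, using new unit indices.
This gives $A$.
\end{proof}

Let $X=[R]$, and write $X_i=X\cdot e_i$.
Suppose that $X_0,\dots,X_m$ are non-negative and not all zero.
Since $X\cdot\sigma=0$, there is a least stable index $j$ with $X_j\le0$.
For any representation $A$ of this $j$,
\[
0\ge(X-z_A)\cdot z_A=\sum_{i\in A}(X_i-1)-X_j-1\ge\sum_{i\in A,\ i\le m}(X_i-1)-1.
\]
Hence
\begin{equation}\label{eq:test}
\sum_{i\in A,\ i\le m}(X_i-1)\le1,
\end{equation}
and equality in (\ref{eq:test}) implies that $dz_A\in\{0,dX\}$ on every edge.
Below, $A$ and $A'$ are always the representations of this $j$ given by Lemma \ref{lem:rep}.

\begin{proof}[Proof of Proposition \ref{pro:support}]
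Let $h$ be the sum of the positive coefficients of $\gamma$.
If $m=1$, we use (N2) to make $h$ as small as possible.

\medskip
\textit{Step \textup{1:} $h=1$.}

By slackness, $\sigma_{m+1}\le m+1$, so Lemma \ref{lem:cut}(2) gives a vector $[R]$ whose unit coordinates have sum $\sigma_{m+1}\ge2$.
If $\gamma=0$, then this sum is at most one by (\ref{eq:gamma}).
Hence $h\ge1$.

Assume $h\ge2$.
Let $R$ consist of the vertices with $\gamma_v>0$, together with $x'$ if $\gamma_{x'}=0$.
If both $x$ and $x'$ belong to $R$, add the string to $R$.
By (\ref{eq:gamma}), all unit coordinates of $X=[R]$ are at least $h$, unless $\gamma_x>0>\gamma_{x'}$.
As $\nu(A)\ge2$, we must be in this exceptional case by (\ref{eq:test}).
The unit coordinates are then $(h-1,h,\dots,h)$.

If $\nu(A)\le m$, choose $A$ to omit $0$. This contradicts (\ref{eq:test}).
Thus $\nu(A)=m+1$, and (\ref{eq:test}) reads $(m+1)(h-1)\le2$.
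Hence $m=1$ and $h=2$.
But now (N2) decreases $h$, a contradiction.

\medskip
We can therefore write $\gamma=\delta_y-\delta_{y'}$ with $y\ne y'$.

\medskip
\textit{Step \textup{2:} $y=x$ or $y'=x'$.}

Assume not.
Then the sets $\{y,x'\}$ and $\{y',x\}$ are disjoint.
They are exchanged by (N1), so we may assume that $R=\{y,x'\}$ does not contain $v_0$.

Let $C$ be the component of $G-R$ containing $v_0$.
It contains every vertex outside $R$ of square at least three.
In particular, it contains $x$, and hence the string.
All unit coordinates of $y'$ are negative, so $y'$ has a non-zero stable coordinate as well.
Thus $y'\cdot y'\ge3$, and $y'\in C$.

The unit coordinates of $X=[R]$ are $(1,\dots,1,2)$.
Choose $A$ and $A'$, for $\ell=1$, to contain $m$.
Both give equality in (\ref{eq:test}).
Let $z$ be $z_A$ or $z_{A'}$.
Then $z$ is constant on each component of $G-R$.
Normalize it to vanish on $C$, so that $z(x')\in\{0,1\}$.
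By (\ref{eq:gamma}), its unit coordinates are
\[
\bigl(z(y),\dots,z(y),\ z(y)+z(x')\bigr).
\]
They are all $0$ or $1$, and the last is $1$.
Since $\nu(A)\ge2$ and $\nu(A')\le m$, we obtain
\[
z_A(y)=1,\quad z_A(x')=0,\qquad z_{A'}(y)=0,\quad z_{A'}(x')=1.
\]
In particular, $y\ne x'$.
Since $G$ is $2$-connected, every component of $G-R$ is adjacent to both $y$ and $x'$.
The value of $z$ on it is less than each of $z(y)$ and $z(x')$ by $0$ or $1$, so this value is $0$.
Thus $z_A=y$ and $z_{A'}=x'$.
However, $z_A\cdot z_{A'}=\sharp(A\cap A')+1>0$, whereas $y\cdot x'\le0$.
This is a contradiction.

\medskip
By (N1), we may now assume $y=x$. Put $w=y'$.
The formula for $z\cdot e_0$ follows from (\ref{eq:gamma}).

\medskip
\textit{Step \textup{3:} If $\sigma$ is $2$-slack, then $w=x'$.}

Here $m\ge2$.
Assume $w\ne x'$, and let $R=\{x,x'\}$.
The unit coordinates of $X=[R]$ are $(0,1,\dots,1,2)$.
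Choose $A$ and $A'$, for $\ell=2$, to contain $m$ and to omit $0$.
Again both give equality in (\ref{eq:test}).

Let $z$ be $z_A$ or $z_{A'}$, normalized to vanish on the string.
Its unit coordinates are
\[
\bigl(\gamma(z)-z(x),\ \gamma(z),\dots,\gamma(z),\ \gamma(z)+z(x')\bigr).
\]
The first is $0$ and the last is $1$.
Since $\nu(A)\ge2$ and $\nu(A')\le m-1$, we have $\gamma(z_A)=1$ and $\gamma(z_{A'})=0$.
Hence $(z(x),z(x'))$ is $(1,0)$ for $z_A$, and $(0,1)$ for $z_{A'}$.
As in Step 2, it follows that $z_A=x$ and $z_{A'}=x'$.
This gives $x\cdot x'>0$, a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

A connected plane graph $H$ determines an alternating diagram $D(H)$, up to mirror image.
Its black regions correspond to the vertices, and its crossings to the edges.
Let $\Sigma(H)$ be the double branched cover of this link.
Let $\Lambda(H)$ be the lattice of integer-valued functions on the vertices modulo constants, with the product $\sum dz\,dz'$.
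Its determinant is the number of spanning trees of $H$, and equals the order of $H_1(\Sigma(H))$.
We need two known results.

\begin{theorem}[\cite{G3}]\label{thm:mut}
If $\Lambda(H)\cong\Lambda(H')$, then $\Sigma(H)$ and $\Sigma(H')$ are homeomorphic.
\end{theorem}

\begin{theorem}[\cite{M1}]\label{thm:mccoy}
Let $H$ be a $2$-connected plane graph without loops.
Suppose that $\Lambda(H)$ is identified with
\[
\Bigl\langle e_{-1}-e_0,\ e_0+\sum_{i=1}^n\sigma_ie_i\Bigr\rangle^\perp\subset\Z^{n+2},
\]
where $(\sigma_1,\dots,\sigma_n)$ is a changemaker.
If an edge joins two vertices $u,w$ with $u\cdot e_0=1$ and $w\cdot e_0=-1$, then changing the corresponding crossing of $D(H)$ gives the unknot.
\end{theorem}

Such a crossing is called a marked crossing in \cite{M1}.

\begin{proposition}\label{pro:surgery}
Let $K$ be doubly primitive with surface slope $p>0$, and suppose that its changemaker $\sigma$ is $1$-slack.
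Let $\bar\sigma$ be obtained from $\sigma$ by deleting $\sigma_0$.
Then $K(p-1)\cong\Sigma(H)$ for a plane graph $H$ with $\Lambda(H)\cong\bar\sigma^\perp$.
If $\sigma$ is $2$-slack, then $K(p-1)$ is reducible.
\end{proposition}

\begin{proof}
We use the notation of Proposition \ref{pro:support}, and put $u=u_1$.
Draw $G$ so that the cycle $v_0v_1\dots v_nv_0$ bounds a face.
Then $D=D(G)$ is a $4$-plat diagram.
The black regions $v_1,\dots,v_n$ lie between its first and second strands, and $v_0$ lies between its third and fourth strands.
The chosen face contains the strip between the fourth and first strands.

The white checkerboard surface is the linear plumbing of twisted bands whose cores encircle $v_1,\dots,v_n$.
Push its interior into $B^4$.
The double cover of $B^4$ branched along it is $P$, and the cores give the classes $v_1,\dots,v_n$.
In this way we identify $\Sigma(G)$ with $\partial P=K(p)$, and $H_1(\partial P)$ with $\Lambda^*/\Lambda$.

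Draw a new edge $\varepsilon$ from $u$ to $w$ in the chosen face.
Its part in the white region is an arc with endpoints on the link.
Let $J\subset K(p)$ be the preimage of this arc.

\medskip
\textit{Step \textup{1:} $J$ is $1$-bridge, and $[J]=\pm[K^*]$.}

The arc can be drawn in the strip so that it is monotone for the height function of the $4$-plat.
The bridge spheres lift to Heegaard tori, and $J$ has one maximum and one minimum with respect to them.
Thus $J$ is $1$-bridge.

On the white surface, the arc meets the curves around $u$ and $w$ once each, with opposite signs, and misses the curves around the other black regions.
The trace of the arc under the push into $B^4$ lifts to a disk in $P$ bounded by $J$.
Hence this disk represents $\pm(\delta_u-\delta_w)\in\Lambda^*=H_2(P,\partial P)$.

On the other hand, the class $e_0\in H_2(Z)$ runs algebraically once over the $2$-handle attached along $K^*$, because $e_0\cdot\sigma=1$.
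Its restriction to $P$ therefore has boundary $\pm[K^*]$.
By Proposition \ref{pro:support}, that restriction is $\delta_u-\delta_w$.

\medskip
\textit{Step \textup{2:} $J$ is isotopic to $K^*$.}

Let $G^+=G\cup\varepsilon$.
The product of $z$ and $z'$ in $\Lambda(G^+)$ is $z\cdot z'+(z\cdot e_0)(z'\cdot e_0)$.
Thus the map $z\mapsto z+(z\cdot e_0)e_{-1}$ identifies $\Lambda(G^+)$ with $\langle e_{-1}-e_0,\sigma\rangle^\perp$.
Since $\bar\sigma$ is a changemaker, Theorem \ref{thm:mccoy} shows that changing the crossing $\varepsilon$ of $D(G^+)$ gives the unknot.

The two smoothings of this crossing are $D$ and $D(H)$, where $H=G^+/\varepsilon$.
By the Montesinos trick, the manifolds $\Sigma(G)$, $\Sigma(H)$ and $S^3$ are Dehn fillings of the exterior of $J$ along three slopes at mutual distance one.
In particular, $J$ has an integral surgery yielding $S^3$.
By Theorem \ref{thm:berge}, both $J$ and $K^*$ are simple.
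They are homologous up to sign, so they are isotopic as unoriented knots.

\medskip
\textit{Step \textup{3:} The surgery.}

The exterior of $J$ is now the exterior of $K$.
The slope giving $\Sigma(G)$ is $p$, and the slope giving $S^3$ is the meridian by \cite{GL}.
Hence $\Sigma(H)$ is $K(p-1)$ or $K(p+1)$.
Since $H$ is obtained from $G$ by identifying $u$ with $w$,
\[
\Lambda(H)=\{z\in\Lambda: z\cdot e_0=0\}=\bar\sigma^\perp.
\]
This lattice has determinant $p-1$, so $\Sigma(H)=K(p-1)$.

If $\sigma$ is $2$-slack, then $w=x'$ and $m\ge2$.
The path $u_1u_2\dots u_mx'$ becomes a cycle of length $m$ in $H$, which meets the rest of $H$ in one vertex.
The rest also contains a cycle of length at least two, passing through $x$ and $x'$.
Thus $D(H)$ is a connected sum of two links whose determinants exceed one, and $\Sigma(H)$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
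Take mirror images so that $K$ and $K'$ have surface slopes $0<p\le p'$.
We show that $K'(p)$ is a lens space.
Then $p$ is a surface slope of $K'$ by Theorems \ref{thm:berge} and \ref{thm:lmp}, and Lemma \ref{lem:same} completes the proof.

We may assume $p<p'$.
Let $\sigma$ and $\sigma'$ be the two changemakers.
By Lemma \ref{lem:stable}, $\sigma'$ is obtained from $\sigma$ by adding $p'-p$ entries equal to $1$.
Suppose that $\sigma'$ has $m+1$ such entries.
Since $\sigma$ is a changemaker, its least stable entry is at most $m+2-(p'-p)$.
By Lemma \ref{lem:ones} applied to $\sigma'$, this entry is at least $m$.
Hence $p'-p\le2$.

\medskip
\textit{Case \textup{1:} $p'=p+1$.}

By Proposition \ref{pro:surgery}, $K'(p)\cong\Sigma(H)$ with $\Lambda(H)\cong\sigma^\perp$.
But $\sigma^\perp$ is also the lattice of the graph associated in Section \ref{sec:graph} with the plumbing bounded by $K(p)$.
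That graph is defined for any linear plumbing, and its double branched cover is $K(p)$.
Thus $K'(p)$ is a lens space by Theorem \ref{thm:mut}.

\medskip
\textit{Case \textup{2:} $p'=p+2$.}

Now $\sigma'$ is $2$-slack, so $K'(p+1)$ is reducible.
A reducing slope of a knot of genus $g$ which is neither a torus knot nor a cable is at most $2g-1$ \cite{MS}.
Since $p>2g(K)=2g(K')$, the knot $K'$ is a torus knot or a cable, and $p+1$ is its cabling slope \cite{Mo,Sc}.

If $K'=T(a,b)$, then $p=ab-1$, and $K'(p)$ is a lens space \cite{Mo}.
Otherwise $K'$ is a satellite with a lens space surgery.
By \cite{BL,Wu}, it is the $(2,2ab\pm1)$-cable of $T(a,b)$, and $p'=4ab\pm1$.
Its cabling slope $4ab\pm2$ equals $p'-1$, so the sign is minus and $p=4ab-3$.
As $K(p)$ is a lens space and $\Delta_K=\Delta_{K'}$, this contradicts Lemma \ref{lem:cable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ups}]
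For a knot with a positive lens space surgery, $\Upsilon$ has slope $-g$ at $0$ by (\ref{eq:ups}), and mirroring changes the sign of $\Upsilon$.
Thus, after mirroring both knots if necessary, both have positive surface slopes.
They have the same Alexander polynomial by Lemma \ref{lem:stable}, so they agree up to mirror image by Theorem \ref{thm:main}.
Since $\Upsilon\ne0$, they are isotopic.
The second statement holds because $\Upsilon$ is a concordance invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
A knot with a lens space surgery has an integral one \cite{CGLS,Mo}.
By \cite{G1}, each integral lens space surgery is realized, with the same slope, on a doubly primitive knot with the same Alexander polynomial.
By Theorem \ref{thm:main}, this knot depends only on the polynomial, up to mirror image.
The last assertion follows at once.
\end{proof}

\section{Examples}\label{sec:example}

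The proofs give a procedure which inverts the formula of \cite{IST}.
From $\Delta_K(t)$, compute the $V_i$, and read off the stable entries from (\ref{eq:ups}) as in Lemma \ref{lem:stable}.
Let $N$ be the least stable entry plus the sum of the squares of all stable entries.
By the changemaker condition and Lemma \ref{lem:ones}, every positive surface slope is $N-1$, $N$ or $N+1$.
For a surface slope $p$, equation (\ref{eq:torsion}) gives the parameters of the dual knot as in Lemma \ref{lem:same}.

\begin{example}
Let $\Delta(t)\doteq1-t+t^3-t^4+t^5-t^6+t^7-t^9+t^{10}$, the polynomial of the $(-2,3,7)$-pretzel knot.
Then $(V_0,\dots,V_5)=(2,2,1,1,1,0)$, and
\[
-\tfrac12\Upsilon(s)=\min\{5s/2,\ 1+s\}=2\psi_2(s)+\psi_3(s).
\]
The stable entries are $2,2,3$, and $N=19$.
For $p=19$ we have $\sigma=(1,1,2,2,3)$, with
\[
v_1=e_0-e_1,\quad v_2=e_1+e_2-e_4,\quad v_3=e_3-e_2,\quad v_4=e_2-e_0-e_1,
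\]
and $v_0=e_1-e_2-e_3+e_4$.
The coordinate $e_0$ occurs only in $v_1$ and $v_4$.
After these vertices are identified, $v_0,v_2,v_3$ form a chain with squares $4,3,2$.
Since $4-1/(3-1/2)=18/5$, we recover the second lens space surgery, which yields $L(18,5)$.
\end{example}

\begin{example}
The $(2,11)$-cable of the trefoil has surface slope $23$ and $\sigma=(1,1,1,2,4)$.
This vector is $2$-slack, and $22$-surgery is reducible.
Although $(1,2,4)$ is a changemaker of square $21$, Lemma \ref{lem:cable} shows that no knot with this Alexander polynomial yields a lens space by $21$-surgery.
\end{example}

\end{document}
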